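\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\NN}{{\mathbb N}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\begin{document}

\title{On infinite prime graphs with no infinite clique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pouzet and Zaguia proved that one of four specific graphs is an induced subgraph of any infinite prime graph without an infinite clique. We give a one-page proof, using a maximal clique, K\"onig's lemma and one application of Ramsey's theorem. The argument extends to all infinite prime graphs and answers a question from their paper.

\medskip\noindent{\bf Keywords:} Prime graph, induced subgraph, K\"onig's lemma, Ramsey's theorem.
\newline{\bf AMS subject classification (2020).} 05C63, 05C55, 05C75.
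\end{abstract}

\section{Presentation of the results}

This note concerns the induced subgraphs that an infinite prime graph cannot avoid. Let $G$ be a simple undirected graph with vertex set $V$. We write $x\sim y$ when $x$ and $y$ are adjacent, $N(x)$ for the set of neighbors of $x$, and $\overline G$ for the complement of $G$. For $S\subseteq V$, the subgraph induced on $S$ is denoted by $G_{\restriction S}$, and the \emph{components of $S$} are the vertex sets of its connected components. We say that $G$ \emph{embeds} $H$ if some induced subgraph of $G$ is isomorphic to $H$.

A vertex $v$ \emph{separates} a set $X\subseteq V$ if $v\notin X$ and $v$ has both a neighbor and a non-neighbor in $X$. An infinite graph is \emph{prime} if every proper subset of $V$ with at least two elements is separated by some vertex; in other words, it has no nontrivial autonomous set. A graph and its complement are prime simultaneously.

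Four graphs play a special role. In the first two, the vertex set consists of two disjoint independent sets $\{a_i:i\in\NN\}$ and $\{b_j:j\in\NN\}$.
\begin{itemize}
\item In $G_0$, we have $a_i\sim b_j$ if and only if $i\neq j$.
\item In $G_1$, we have $a_i\sim b_j$ if and only if $i\leq j$.\footnote{The definition in \cite{PZ} has $i<j$, which adds an isolated vertex. Each version embeds the other, so the choice does not affect our statements.}
\item $G_2$ is the one-way infinite path.
\item $G_3$ consists of countably infinitely many disjoint edges and one further vertex, adjacent to exactly one end of each of them.
\end{itemize}

Our purpose is to give a short proof of the main result of Pouzet and Zaguia \cite{PZ}, from which they also deduce their theorems on prime posets without infinite chains or without infinite antichains.

\begin{theorem}\label{main}
Every infinite prime graph without an infinite clique embeds $G_0$, $G_1$, $G_2$ or $G_3$.
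\end{theorem}

The only earlier proof we know is the one in \cite{PZ}. It studies the lattice of intersections of neighborhoods as a Galois lattice. It then proves two theorems, according to whether or not this lattice has an infinite chain, each with its own construction and its own application of Ramsey's theorem. Chudnovsky, Kim, Oum and Seymour \cite{CKOS} later found the unavoidable subgraphs of large finite prime graphs, and Malliaris and Terry \cite{MT} gave an infinite version of their result (see also \cite{OPZ}). That version does not yield Theorem \ref{main}: one of its outcomes provides only arbitrarily long finite path-like configurations, where an infinite path is needed.

We keep from \cite{PZ} the idea of looking at the components of a common neighborhood $S$ on which the graph is locally finite. There, $S$ is chosen so that \emph{every} vertex of $G$ is adjacent either to all of $S$ or to finitely many of its elements; the lattice and the first of the two theorems serve to obtain this. We need no such condition on the vertices outside $S$, so a maximal clique gives $S$ at once. We then adapt the repeated splitting of an independent set in \cite[Proposition 3.1]{CKOS}, splitting a family of \emph{whole components} of $S$ instead. This forces the separating vertices to lie outside $S$, and a single sequence produces $G_0$, $G_1$ or $G_3$. The observation behind Lemma \ref{lem:star} is also used in \cite[Proposition 4.1]{CKOS}, and the adjacency patterns that we reach are familiar from the Ramsey theorem for matrices in \cite{DOOV}.

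The proof makes little use of the absence of infinite cliques. To say what happens in general, we need three more graphs from \cite{PZ}. Each consists of an independent set $\{a_i:i\in\NN\}$ and a disjoint clique $\{b_j:j\in\NN\}$. The relation $a_i\sim b_j$ holds exactly when $i=j$ in $G_4$, when $i\geq j$ in $K(\omega)$, and when $i\leq j$ in $K(\omega^*)$.

\begin{theorem}\label{general}
Every infinite prime graph embeds $K(\omega)$, $K(\omega^*)$, or one of the graphs $G_i$, $\overline{G_i}$ with $i<5$.
\end{theorem}

This answers positively the preliminary question on graphs in Section 6 of \cite{PZ}.\footnote{In the arXiv version of that question, $K(\omega)$ is printed twice; we read the second occurrence as $K(\omega^*)$.} We are not aware of an earlier answer.

Sections \ref{sec:components} and \ref{sec:main} contain the whole proof of Theorem \ref{main}. Theorem \ref{general} is proved in Section \ref{sec:general}, and we end with a question. Only two classical results are used.

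\medskip\noindent{\bf Ramsey's theorem} \cite{Ramsey}. If the two-element subsets of $\NN$ are colored with finitely many colors, then there is an infinite subset of $\NN$ all of whose two-element subsets have the same color.

\medskip\noindent{\bf K\"onig's lemma} \cite{Konig}. An infinite connected graph which is \emph{locally finite} (all degrees are finite) contains a path $v_0v_1v_2\ldots$ with $v_n$ at distance $n$ from $v_0$. Such a path is induced, so the graph embeds $G_2$.

\section{Separating components}\label{sec:components}

In this section, $G$ is a graph which does not embed $G_3$, and $S$ is any set of vertices of $G$.

\begin{lemma}\label{lem:star}
Each vertex separates only finitely many components of $S$.
\end{lemma}

\begin{proof}
If $c$ separates a component, then by connectedness this component contains an edge with exactly one end adjacent to $c$. An infinite sequence of such edges, taken from distinct components, would induce $G_3$ together with $c$.
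\end{proof}

\begin{lemma}\label{lem:sequence}
If $G$ is prime and $S$ has infinitely many components, then there are pairwise distinct vertices $a_n\in S$ and $b_n\notin S$ $(n\in\NN)$ such that the $a_n$ form an independent set and
\begin{equation}\label{eq:sep}
b_n \text{ separates } \{a_n,a_m\} \text{ whenever } n<m.
\end{equation}
\end{lemma}

\begin{proof}
We construct sets $S_0\supseteq S_1\supseteq\cdots$, each a union of infinitely many components of $S$. Let $S_0$ be $S$ with one component removed, and suppose that $S_n$ is defined. Since $G$ is prime, some vertex $b_n$ separates $S_n$. No edge joins $S_n$ to $S\setminus S_n$, so $b_n\notin S$. By Lemma \ref{lem:star}, infinitely many of the components in $S_n$ lie inside $N(b_n)$, or infinitely many lie outside $N(b_n)$. Choose an alternative which holds, let $S_{n+1}$ be the union of the corresponding components, and pick $a_n\in S_n$ on the other side of $N(b_n)$. This is possible because $b_n$ separates $S_n$.

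Let $n<m$. Then $a_m\in S_{n+1}$, which gives (\ref{eq:sep}). As $a_n\notin S_{n+1}$, the vertices $a_n$ and $a_m$ lie in different components of $S$, so they are distinct and non-adjacent. Finally $b_n\neq b_m$, since $b_m$ separates $S_m$ and $b_n$ does not.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $G$ be an infinite prime graph without an infinite clique. We assume that it embeds neither $G_2$ nor $G_3$, and we find $G_0$ or $G_1$.

Consider the finite cliques which have infinitely many common neighbors; the empty clique is one of them. As there is no infinite clique, one of them, say $F$, is maximal under inclusion. Let $S$ be the set of its common neighbors. By maximality, $G_{\restriction S}$ is locally finite. By K\"onig's lemma the components of $S$ are finite, so there are infinitely many of them.

Take $a_n$ and $b_n$ as in Lemma \ref{lem:sequence}. By (\ref{eq:sep}), $b_n$ has a non-neighbor in $S$, so $b_n\notin F$. Since $a_n$ is a common neighbor of $F$ and $b_n$ is not,
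\begin{equation}\label{eq:center}
\text{each pair } \{a_n,b_n\} \text{ is separated by a vertex of the finite set } F.
\end{equation}

Color each pair of integers $n<m$ according to which of the three relations
\[
a_n\sim b_n,\qquad a_n\sim b_m,\qquad b_n\sim b_m
\]
hold. Properties (\ref{eq:sep}) and (\ref{eq:center}) pass to subsequences, so by Ramsey's theorem we may assume that all pairs have the same color. Set $A:=\{a_n:n\in\NN\}$ and $B:=\{b_n:n\in\NN\}$. The set $B$ cannot be a clique, hence it is independent, as is $A$. By (\ref{eq:sep}), for $n<m$ we have $a_m\sim b_n$ if and only if $a_n\nsim b_n$. Thus the color determines all the edges:
\[
\begin{array}{c|c|c|l}
a_n\sim b_n & a_n\sim b_m\ (n<m) & a_i\sim b_j \text{ iff} & G_{\restriction A\cup B}\\ \hline
\text{no} & \text{yes} & i\neq j & G_0\\
\text{yes} & \text{yes} & i\leq j & G_1\\
\text{no} & \text{no} & i>j & G_1 \text{ (delete $a_0$ and exchange the sides)}\\
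\text{yes} & \text{no} & i=j & \text{disjoint edges}
\end{array}
\]
In the last row, the pairs $\{a_n,b_n\}$ are the components of $A\cup B$. By (\ref{eq:center}), some vertex of $F$ separates infinitely many of them, contrary to Lemma \ref{lem:star}. Hence $G$ embeds $G_0$ or $G_1$. \hfill$\Box$

\section{Proof of Theorem \ref{general}}\label{sec:general}

The only new point is the choice of $S$. Call \emph{cell} a set of the form
\[
\{v\in V\setminus F: N(v)\cap F=L\},
\]
where $F\subseteq V$ is finite and $L\subseteq F$. The graphs $G$ and $\overline G$ have the same cells. If $T$ is a cell and $v\in T$, then $T\cap N(v)$ and $T\setminus(N(v)\cup\{v\})$ are cells. The next lemma is a variant of the usual proof of Ramsey's theorem.

\begin{lemma}\label{lem:cell}
An infinite graph $G$ which does not embed $K(\omega)$ has an infinite cell $S$ such that $G_{\restriction S}$ or $\overline G_{\restriction S}$ is locally finite.
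\end{lemma}

\begin{proof}
Suppose not. Starting from the cell $V$, repeat the following two steps for $n=0,1,\ldots$. First, choose in the current cell a vertex $b_n$ with infinitely many neighbors in it, and pass to the cell formed by these neighbors. Then choose in this new cell a vertex $a_n$ with infinitely many non-neighbors in it, and pass to the cell formed by these non-neighbors, $a_n$ excluded. In the sequence $b_0,a_0,b_1,a_1,\ldots$, each $b_n$ is adjacent to all later terms and each $a_n$ to none. These vertices induce $K(\omega)$, a contradiction.
\end{proof}

Suppose that an infinite prime graph $G$ embeds none of the graphs in Theorem \ref{general}. Deleting $b_0$ from $\overline{K(\omega)}$ leaves a copy of $K(\omega)$, and deleting $a_0$ from $\overline{K(\omega^*)}$ leaves a copy of $K(\omega^*)$. So $\overline G$ embeds none of these graphs either. By Lemma \ref{lem:cell}, replacing $G$ by $\overline G$ if necessary, there is an infinite cell $S$ with $G_{\restriction S}$ locally finite. Let $F$ and $L$ define $S$.

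By K\"onig's lemma, $S$ has infinitely many components, so Lemma \ref{lem:sequence} provides vertices $a_n$ and $b_n$. No vertex of $F$ separates $S$, so $b_n\notin F$. As $b_n\notin S$, we get $N(b_n)\cap F\neq L=N(a_n)\cap F$. Hence (\ref{eq:center}) holds. Apply Ramsey's theorem to the same coloring as in Section \ref{sec:main}. The edges between $A$ and $B$ are again given by a row of the table.

\smallskip\noindent{\bf Case 1.} $B$ is independent. As in Section \ref{sec:main}, $G$ embeds $G_0$ or $G_1$.

\smallskip\noindent{\bf Case 2.} $B$ is a clique. The four rows give, in order, $\overline{G_4}$, $K(\omega^*)$, $K(\omega)$ (after deleting $a_0$) and $G_4$.

\smallskip\noindent Both cases contradict our assumption. \hfill$\Box$

\section{An open question}

The graphs $K(\omega)$ and $K(\omega^*)$ are not prime, and Theorem \ref{general} does not say which prime graphs must appear around them. By adding one or two vertices to them, Pouzet and Zaguia obtain six prime graphs. With the $G_i$ and their complements, these make up the list of sixteen graphs in \cite{PZ}. In the finite theorem of \cite{CKOS}, the remaining outcome is a \emph{chain}: a sequence of distinct vertices in which each term having a predecessor has its immediate predecessor as its only neighbor, or as its only non-neighbor, among the earlier terms. We do not know whether the direct infinite analogue holds.

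\begin{question}
Must an infinite prime graph embed one of these sixteen graphs, or contain a chain indexed by $\NN$ or by the negative integers?
\end{question}

\begin{thebibliography}{9}

\bibitem{CKOS} M. Chudnovsky, R. Kim, S. Oum and P. Seymour, Unavoidable induced subgraphs in large graphs with no homogeneous sets, \emph{J. Combin. Theory Ser. B} 118 (2016), 1--12; arXiv:1504.05322.

\bibitem{DOOV} G. Ding, B. Oporowski, J. Oxley and D. Vertigan, Unavoidable minors of large 3-connected binary matroids, \emph{J. Combin. Theory Ser. B} 66 (1996), 334--360.

\bibitem{Konig} D. K\"onig, \"Uber eine Schlussweise aus dem Endlichen ins Unendliche, \emph{Acta Sci. Math. (Szeged)} 3 (1927), 121--130.

\bibitem{MT} M. Malliaris and C. Terry, On unavoidable induced subgraphs in large prime graphs, \emph{J. Graph Theory} 88 (2018), 255--270; arXiv:1511.02544.

\bibitem{OPZ} D. Oudrar, M. Pouzet and I. Zaguia, Minimal prime ages, words and permutation graphs, \emph{Contrib. Discrete Math.} 21, no.~1, 149--205; arXiv:2206.01557.

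\bibitem{PZ} M. Pouzet and I. Zaguia, On minimal prime graphs and posets, \emph{Order} 26 (2009), 357--375; arXiv:0812.1276.

\bibitem{Ramsey} F. P. Ramsey, On a problem of formal logic, \emph{Proc. London Math. Soc.} (2) 30 (1930), 264--286.

\end{thebibliography}

\end{document}
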